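\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Time-Dependent BdG Equations: A Short Proof]{A short proof of the incompatibility of time-dependent Bogoliubov--de-Gennes and Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, Hainzl, Schlein and Seiringer proved that, near the critical temperature, the translation-invariant Bogoliubov--de-Gennes flow leaves the modulus of the order parameter almost unchanged for all times. We give a short and self-contained proof of their theorem, with the same hypotheses and the same error bound. The argument is built on a single scalar quantity, the length of the pseudospin. Taylor's formula in the squared length replaces the operator inequality for the relative entropy, and the triangle inequality replaces the term-by-term estimates near the Fermi sphere.
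\end{abstract}

\maketitle

\section{Introduction}

Close to the critical temperature, the equilibrium states of BCS theory \cite{BCS} are described by the Ginzburg--Landau (GL) functional \cite{GL}. This was discovered by Gor'kov \cite{Gorkov} and proved by Frank, Hainzl, Seiringer and Solovej \cite{FHSS}; see \cite{HS} for a review and \cite{FHO} for recent work on critical points. Out of equilibrium the situation is different. Dissipative time-dependent GL equations have been proposed both for superconductors \cite{AT,Schmid} and for cold Fermi gases \cite{Melo}, but Frank, Hainzl, Schlein and Seiringer \cite{FHScS} showed that they do not follow from the time-dependent Bogoliubov--de-Gennes (BdG) equations: for translation-invariant states of low free energy, the modulus of the order parameter does not relax at all to leading order. The effect was observed numerically in \cite{HaiSey}.

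The purpose of this note is to prove the theorem of \cite{FHScS} from scratch by elementary means. The original proof, which is the only one we know of, draws on \cite{FHSS} for a relative entropy inequality, for the details of the a priori bounds below the critical temperature, and for the regularity of the pair wave function. We need none of these inputs. Instead we work throughout with the length of Anderson's pseudospin \cite{Anderson}. The entropy is a uniformly concave function of the squared length, and this gives the a priori bounds on both sides of the critical temperature at once. The length is also conserved at each momentum, and the theorem then follows from the triangle inequality.

The underlying mechanism is the one found in \cite{FHScS}, namely that conservation of the free energy and of the spectrum of the state leaves no room for relaxation near the Fermi sphere. In Section~\ref{sec:comp} we explain what is taken from earlier work and what has been removed.

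\section{Model and Main Result}

We use the setting of \cite{FHScS}. Let $\mu>0$, and let $V\in L^{3/2}(\R^3)$ be real and even, as in \cite{HHSS,FHSS}. A state is a matrix-valued function
\[
\Gamma(\k)=\begin{pmatrix}\gamma(\k)&\hat\alpha(\k)\\ \overline{\hat\alpha(\k)}&1-\gamma(-\k)\end{pmatrix},\qquad 0\leq\Gamma(\k)\leq 1,
\]
with $\hat\alpha$ even and $(1+k^2)\gamma\in L^1(\R^3)$. The hat denotes the unitary Fourier transform. Since $|\hat\alpha|^2\leq\gamma$, we have $\alpha\in H^1(\R^3)$. With $\eps=k^2-\mu$, the free energy at temperature $T>0$ is
\[
\F(\Gamma)=\int\eps\,\gamma\,d^3k+\int V|\alpha|^2\,d^3x+T\int\Tr\,\Gamma\ln\Gamma\,d^3k .
\]
We put
\[
\tau=\tanh\frac{\eps}{2T},\qquad K_T=\frac{\eps}{\tau}\geq 2T .
\]
The normal state $\Gamma_{\rm n}$ is given by $\gamma=(1-\tau)/2$ and $\hat\alpha=0$.

The critical temperature $T_c$ is the temperature at which the lowest eigenvalue of $K_T(-i\nabla)+V(\x)$ equals zero \cite{HHSS}.\footnote{The operator is defined as a form sum. One may consider it on $L^2(\R^3)$ or on the subspace of even functions; the proof is the same.} As in \cite{FHScS}, we assume that $T_c>0$, that this eigenvalue is simple, and that its normalized eigenfunction $\alpha_*$ satisfies
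\begin{equation}\label{ass}
\hat\alpha_*(\k_0)\neq0\quad\text{for some $\k_0$ with $k_0^2=\mu$.}
\end{equation}
Two simple facts about this operator will be needed. First, $V$ is relatively form compact, so by Weyl's theorem the essential spectrum starts at $2T_c$. Hence there is a $\kappa>0$ such that
\begin{equation}\label{gap}
K_{T_c}+V\geq\kappa\,\big(1-|\alpha_*\rangle\langle\alpha_*|\big).
\end{equation}
Second, $\hat\alpha_*$ is bounded, continuous and in $L^{4/3}(\R^3)$. Indeed, $\alpha_*\in H^1\subset L^3$ implies $V\alpha_*\in L^1$, so $\hat\alpha_*=-K_{T_c}^{-1}\,\widehat{V\alpha_*}$ is bounded and continuous. It lies in $L^{4/3}$ by H\"older's inequality, since $(1+|\k|)\hat\alpha_*\in L^2$ and $(1+|\k|)^{-1}\in L^4$.

The BdG equation reads
\begin{equation}\label{bdg}
i\partial_t\Gamma_t(\k)=[H_t(\k),\Gamma_t(\k)],\qquad
H_t=\begin{pmatrix}\eps&\Delta_t\\ \overline{\Delta_t}&-\eps\end{pmatrix},\qquad \Delta_t=2\,\widehat{V\alpha_t}.
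\end{equation}
As in \cite{FHScS}, we take the solution as given. It is a family of states that solves \eqref{bdg} for almost every $\k$ and along which $\F$ is constant.\footnote{This is the usual conservation law. The entropy term depends only on the eigenvalues of $\Gamma_t(\k)$, and for regular solutions the other two terms have time derivative $\frac12\int\Tr H_t\,\partial_t\Gamma_t\,d^3k=0$.} For a small parameter $h>0$, the order parameter is $\psi_t=h^{-1}\langle\alpha_*|\alpha_t\rangle$.

\begin{theorem}[\cite{FHScS}]\label{thm}
For every $C_0>0$ there are $C,h_0>0$, depending only on $V$, $\mu$ and $C_0$, with the following property. If $0<h\leq h_0$, $|T-T_c|\leq h^2$, and $\Gamma_t$ is a solution of \eqref{bdg} with
\begin{equation}\label{low}
\F(\Gamma_0)-\F(\Gamma_{\rm n})\leq C_0h^4,
\end{equation}
then, for all $t$,
\begin{equation}\label{claim}
\big||\psi_t|^2-|\psi_0|^2\big|\leq Ch^{1/2}.
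\end{equation}
\end{theorem}

Condition \eqref{low} is compatible with values of $|\psi_0|$ of order one, also for $T>T_c$. In that case a dissipative GL equation would drive $\psi_t$ to zero, which \eqref{claim} rules out. Below, $c$ and $C$ stand for positive constants that depend only on $V$, $\mu$ and $C_0$.

\begin{proof}
To a state $\Gamma$ we associate its pseudospin
\[
\m(\k)=\big(z(\k),\,2\hat\alpha(\k)\big)\in\R\times\C,\qquad z(\k)=1-\gamma(\k)-\gamma(-\k).
\]
It is an even function of $\k$, and equals $(\tau,0)$ in the normal state. The eigenvalues of $\Gamma(\k)$ are
\begin{equation}\label{ev}
\tfrac12\big(1+\gamma(\k)-\gamma(-\k)\pm|\m(\k)|\big).
\end{equation}
In particular $|z|\leq|\m|\leq1$. We write
\begin{equation}\label{w}
\zeta=z-\tau,\qquad w=|\m|^2-\tau^2=2\tau\zeta+\zeta^2+4|\hat\alpha|^2 .
\end{equation}

\smallskip
{\it Step 1.} We expand the entropy in $|\m|^2$. Define $g$ on $[0,1]$ by
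\[
g(r^2)=\tfrac{1+r}2\ln\tfrac{1+r}2+\tfrac{1-r}2\ln\tfrac{1-r}2=-\ln2+\sum_{j\geq1}\frac{r^{2j}}{2j(2j-1)} .
\]
The series shows that $g''\geq1/6$ and that $g'(r^2)=\artanh(r)/(2r)$, so that $Tg'(\tau^2)=K_T/4$. By Taylor's formula,
\begin{equation}\label{taylor}
Tg(|\m|^2)-Tg(\tau^2)\geq\tfrac14K_Tw+\tfrac T{12}w^2 .
\end{equation}
By \eqref{ev} and the convexity of $x\ln x$, the average of $\Tr\,\Gamma\ln\Gamma$ over the two points $\pm\k$ is at least $g(|\m|^2)$, with equality for $\Gamma_{\rm n}$. The kinetic energies of $\Gamma$ and $\Gamma_{\rm n}$ differ by $-\frac12\int K_T\tau\zeta\,d^3k$, and this cancels the term linear in $\zeta$ when \eqref{w} is inserted in $\frac14K_Tw$. What remains of $\frac14K_Tw$ is $K_T(\frac14\zeta^2+|\hat\alpha|^2)$. Since $K_T\geq2T$, we obtain
\begin{equation}\label{lower}
\F(\Gamma)-\F(\Gamma_{\rm n})\geq\langle\alpha|(K_T+V)\alpha\rangle+\tfrac T2\|\zeta\|_2^2+\tfrac T{12}\|w\|_2^2 .
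\end{equation}

\smallskip
{\it Step 2.} Suppose that the left side of \eqref{lower} is at most $C_0h^4$. Write $\alpha=h\psi\alpha_*+\xi$ with $\xi\perp\alpha_*$, and let $X^2=\|\xi\|_2^2+\|\zeta\|_2^2+\|w\|_2^2$. By \eqref{w} we have $4|\hat\alpha|^2=w-(z+\tau)\zeta\leq|w|+2|\zeta|$, so H\"older's inequality gives
\begin{equation}\label{psi}
h^2|\psi|^2\leq\|\hat\alpha_*\|_{4/3}^2\,\big\||\hat\alpha|^2\big\|_2\leq CX .
\end{equation}
Next, $\partial_TK_T=2(y/\sinh y)^2\in[0,2]$ with $y=\eps/2T$, whence $K_T\geq K_{T_c}-2h^2$. By \eqref{gap}, the first term on the right side of \eqref{lower} is therefore at least $(\kappa-2h^2)\|\xi\|_2^2-2h^4|\psi|^2$. For small $h$, \eqref{lower} and \eqref{psi} now give $cX^2\leq C_0h^4+Ch^2X$. Solving this inequality and using \eqref{psi} once more, we find
\begin{equation}\label{apriori}
X\leq Ch^2,\qquad|\psi|\leq C .
\end{equation}

\smallskip
{\it Step 3.} Since $\F$ is conserved, \eqref{apriori} holds for every $\Gamma_t$. Thus in
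\[
\m_t=(\tau,\,2h\psi_t\hat\alpha_*)+(\zeta_t,\,2\hat\xi_t)
\]
the second vector has $L^2$ norm at most $Ch^2$, while the first has length
\[
\rho_t=\sqrt{\tau^2+4h^2|\psi_t|^2|\hat\alpha_*|^2}\leq C(|\eps|+h).
\]
The commutator in \eqref{bdg} preserves $\Tr\Gamma_t$ and $\Tr\Gamma_t^2$ at each $\k$, hence also $|\m_t|^2=2\Tr\Gamma_t^2-(\Tr\Gamma_t)^2$. By the triangle inequality, $\|\rho_t-\rho_0\|_2\leq Ch^2$. On the other hand,
\[
4h^2|\hat\alpha_*|^2\,\big||\psi_t|^2-|\psi_0|^2\big|=|\rho_t^2-\rho_0^2|\leq C(|\eps|+h)\,|\rho_t-\rho_0| .
\]
Dividing by $|\eps|+h$ and taking $L^2$ norms yields
\begin{equation}\label{final}
\big||\psi_t|^2-|\psi_0|^2\big|\leq C\left(\int\frac{|\hat\alpha_*(\k)|^4}{(|k^2-\mu|+h)^2}\,d^3k\right)^{-1/2}.
\end{equation}
By \eqref{ass} and continuity, $|\hat\alpha_*|\geq c$ on a fixed ball centered at $\k_0$. As $\mu>0$, the part of this ball where $|k^2-\mu|\leq h$ has volume at least $ch$. The integral in \eqref{final} is therefore at least $c/h$, which proves \eqref{claim}.
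\end{proof}

\section{Comparison with Original Proof}\label{sec:comp}

The use of the two conservation laws, the splitting of $\alpha$ along $\alpha_*$ and the form of the bounds \eqref{apriori} all come from \cite{FHScS}. The simplification lies in how these bounds are obtained and how they are used.

The counterpart of \eqref{lower} in \cite{FHScS} is quoted from \cite[Lemma~1]{FHSS}, which sharpens a bound in \cite{HLS}. That lemma is an operator inequality for the relative entropy, obtained by applying Klein's inequality to an inequality in two real variables. The same route is followed in \cite{Deuchert,FHSS1D}. We claim no novelty for the scalar inequality: with $|\m|=|1-2x|$ and $\tau=1-2y$, \eqref{taylor} is a bound of this type, and without its last term it is the refined Pinsker inequality of Ordentlich and Weinberger \cite{OW}. The point is that in the variable $|\m|^2$ it is just Taylor's formula, and that it never has to be lifted to non-commuting matrices, because the entropy is controlled by $|\m|$ alone. The off-diagonal term $K_T|\hat\alpha|^2$ comes directly from \eqref{w}. Step~1 is an instance of the energy--Casimir method \cite{HMRW}, in which the linear part of the energy is cancelled by a conserved quantity, here $\frac14\int K_Tw\,d^3k$.

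In \cite{FHScS} the passage to the a priori bounds is sketched for $T\geq T_c$, with a reference to \cite{FHSS} for $T<T_c$, and the continuity of $\hat\alpha_*$ is deduced from the decay estimates in \cite{FHSS}. Here one quadratic inequality for $X$ covers both signs of $T-T_c$, and continuity is read off from the eigenvalue equation.

Finally, the original proof expands the conservation law for the eigenvalues, integrates it over a shell of variable thickness around the Fermi sphere, estimates the error terms one by one, and optimizes the thickness. Comparing lengths, rather than expanding their squares, produces no cross terms and leaves nothing to optimize. It also gives slightly more. The momentum distribution need not be even, as the eigenvalue formula in \cite{FHScS} tacitly supposes, and \eqref{final} holds without assumption \eqref{ass}. The integral in \eqref{final} displays the small denominators to which \cite[Sec.~3]{FHScS} attributes the absence of relaxation, and the exponent $1/2$ in \eqref{claim} reflects its divergence like $1/h$.

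\end{document}
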